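\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Remark}{\medskip\noindent\textit{Remark.} }

\begin{document}
\title[Uniqueness of the Yamabe flow]{Uniqueness of the Yamabe flow on noncompact manifolds: complete and instantaneously complete solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Yamabe flow on a noncompact manifold of dimension $n\ge3$, with no curvature bounds at positive times, and give a necessary and sufficient elliptic condition for uniqueness. We deduce that every smooth conformal metric on hyperbolic space, on a conformally compact manifold or on a bounded Lipschitz domain is the initial value of exactly one instantaneously complete flow. This is a higher-dimensional form of Topping's uniqueness theorem, previously known on hyperbolic space under rotational symmetry. We also prove that a complete metric with Ricci curvature bounded below has only one Yamabe flow. On the other hand, in every dimension $n\geq 3$ there is a complete scalar-flat metric with two different complete flows.
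\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the initial value problem
\begin{equation}\label{YF}
\partial_t g=-R_g\,g,\qquad g(0)=g_0,
\end{equation}
on a connected noncompact manifold $M$ without boundary, of dimension $n\ge3$. Here $R_g$ is the scalar curvature and $g_0$ is a smooth metric, possibly incomplete. By a \emph{flow} we mean a family of Riemannian metrics which is smooth on $M\times[0,T)$ and solves \eqref{YF}. A flow is \emph{instantaneously complete} if $g(t)$ is complete for $0<t<T$. In uniqueness statements, two flows count as the same if they agree on their common interval of definition.

On a surface, \eqref{YF} is the Ricci flow. Giesen and Topping \cite{GT} showed that every smooth metric on a surface has an instantaneously complete flow, and Topping \cite{T2} proved that it is unique. For $n\ge3$, flows of complete metrics with bounded curvature were constructed in \cite{AnM}, \cite{CZ}. Schulz obtained instantaneously complete flows from arbitrary conformal metrics on hyperbolic space \cite{S1}, \cite{S2}, and on the complement of a submanifold of dimension greater than $(n-2)/2$ \cite{S3}. On hyperbolic space he proved uniqueness among rotationally symmetric flows \cite{S1}, and a rigidity theorem for the hyperbolic metric itself \cite{S2}. Uniqueness without symmetry was left open and, to our knowledge, has remained so. Over a scalar-flat background \eqref{YF} is a fast diffusion equation. For uniqueness in that case see Herrero and Pierre \cite{HP} and Grillo, Muratori and Punzo \cite{GMP}.

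The difficulty is to turn completeness, which is a statement about lengths of curves, into a pointwise lower bound. Yau's Schwarz lemma \cite{Y} does so if the Ricci curvature of the unknown metric is bounded below. No such bound is available for a general solution of \eqref{YF}.

Our results fall into four groups.

\medskip
\noindent\textbf{A.} \emph{Arbitrary initial metrics: a criterion for uniqueness.}

\medskip
Fix a metric $h$ conformal to $g_0$ and put
\[
q=\frac{n+2}{n-2},\qquad q'=\frac{q}{q-1},\qquad a=\frac{4(n-1)}{n-2},\qquad L=a\Delta_h-R_h .
\]
The metric $u^{q-1}h$ has scalar curvature $-u^{-q}Lu$. A flow stays in its conformal class, and $g=u^{q-1}h$ solves \eqref{YF} if and only if
\begin{equation}\label{E}
\partial_t u^q=q'Lu,\qquad u(\cdot,0)=u_0,
\end{equation}
where $g_0=u_0^{q-1}h$. We also call $u$ a flow. Let $U$ be the largest non-negative solution, and $Z$ the smallest positive solution, of
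\begin{equation}\label{UZ}
-LU+U^q=0,\qquad -LZ+Z^q=u_0^q\qquad\text{in }M .
\end{equation}
Both exist (Section 2.1). Either $U\equiv0$, or $U>0$ and $U^{q-1}h$ is the largest conformal metric of scalar curvature $-1$. The quotient $U/Z$ does not depend on the choice of $h$.

\begin{theorem}\label{t:crit}
Let $g_0$ be any smooth metric on $M$.

\noindent\textsc{Existence.} Problem \eqref{YF} has a solution on some interval $[0,T)$. If $U>0$, it has a solution $\bar g$ on $[0,\infty)$ which satisfies $\bar g(t)\ge t\,U^{q-1}h$ and dominates every flow whose initial metric is conformal to $g_0$ and not larger than $g_0$.

\noindent\textsc{Uniqueness.} The solution of \eqref{YF} is unique if and only if
\begin{equation}\label{crit}
\sup_M U/Z<\infty .
\end{equation}
\end{theorem}

We call $\bar g$ the \emph{maximal flow}.

\medskip
\noindent\textbf{B.} \emph{Instantaneously complete flows.}

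\begin{definition}
A metric $h$ is of \emph{exponential growth} if it is complete and the balls about some point have volume at most $Ce^{Cr}$, $r$ being the radius. It is of \emph{negative type} if, in addition, $R_h$ is bounded and $R_h\le-\kappa<0$ outside a compact set.
\end{definition}

\begin{theorem}\label{t:main}
Let $g_0$ be a smooth metric conformal to a metric $h$ of negative type.

\noindent\textsc{Uniqueness.} {\rm(a)} There is at most one instantaneously complete flow with initial metric $g_0$.

{\rm(b)} If $g_0$ is complete, there is only one flow with initial metric $g_0$, complete or not.

\noindent\textsc{Existence.} Assume that the conformal class contains a complete metric $h_*$ of scalar curvature $-1$, as it does whenever $\sup R_h<0$. Then the instantaneously complete flow exists for all $t\geq0$ and is the maximal flow. It satisfies
\begin{equation}\label{props}
g(t)\ge t\,h_*,\qquad R_{g(t)}\ge-1/t,
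\end{equation}
and $g(t)/t\to h_*$ locally uniformly as $t\to\infty$.
\end{theorem}

\begin{corollary}\label{c:ex}
In each of the following cases, every smooth metric in the indicated conformal class has exactly one instantaneously complete flow, and this flow exists for all time:

{\rm(i)} a complete manifold with Ricci curvature bounded below and $\sup R<0$, for instance hyperbolic space;

{\rm(ii)} a bounded Lipschitz domain in $\R^n$;

{\rm(iii)} the interior of a compact Riemannian manifold with boundary;

{\rm(iv)} a closed Riemannian manifold minus a closed submanifold of dimension $k$, where $(n-2)/2<k\le n-2$.
\end{corollary}

\Remark Statement (b) is false in dimension two, where a hyperbolic cusp can contract \cite{T1}.

\medskip
\noindent\textbf{C.} \emph{Complete initial metrics with a lower curvature bound.}

\begin{theorem}\label{t:ric}
If $g_0$ is of exponential growth and $R_{g_0}$ is bounded below, then \eqref{YF} has exactly one solution. In particular this holds if $g_0$ is complete and its Ricci curvature is bounded below.
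\end{theorem}

No upper curvature bound is required, and nothing is assumed at positive times.

\medskip
\noindent\textbf{D.} \emph{Non-uniqueness.}

\medskip
Topping's theorem holds on every surface. In higher dimensions some hypothesis is necessary.

\begin{theorem}\label{t:non}
For every $n\ge3$ there exist a compact set $F\subset\R^n$, with connected complement, and a complete, conformally flat, scalar-flat metric $g_0$ on $\R^n\setminus F$ which is the initial value of two different flows on $[0,\infty)$, both complete at every time.
\end{theorem}

Our method comes from the work of Marcus and V\'eron \cite{MV} on boundary traces for $-\Delta u+u^q=0$ in Lipschitz domains. They prove that every solution which is singular on a given boundary set lies above a fixed multiple of the maximal solution associated with that set. They then use convexity: if two such solutions were different, a linear extrapolation would give a supersolution that is too small. This device goes back to \cite{MV1}. By a second use of convexity they reduce general boundary data to purely singular data.

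We apply these two arguments to the time integral of $u$, with the initial metric as a source term. That the time integral of the difference of two solutions obeys a Keller--Osserman bound is known from the fast diffusion equation, see \cite{GMP}. In \cite{MV} the lower bound rests on the boundary Harnack principle. Here it is derived from completeness by an integral estimate involving two distance functions, which is proved in Section 6.

\section{Boundary value problems}

Throughout, $\{D_j\}_{j\geq1}$ is an exhaustion of $M$ by smooth, relatively compact domains with $\bar D_j\subset D_{j+1}$. We write
\[
b(t)=t^{1/(q-1)},\qquad \Phi(t)=\int_0^t b=t^{q'}/q',\qquad\text{so that } b^q=q'\Phi .
\]
If $h$ is replaced by $w^{q-1}h$, then $u$, $u_0$, $U$ and $Z$ are all divided by $w$. We may therefore choose $h$ freely in its conformal class.

\subsection{Classical facts}
The elliptic facts below go back to \cite{Ke}, \cite{Os}, \cite{LN}. For the parabolic ones see \cite{LSU}.

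\medskip
\noindent\textbf{A.1.} Let $f\ge0$. Let $v\ge0$ be a subsolution and $z>0$ a supersolution of $-Lz+z^q=f$ in a relatively compact domain. If $\limsup v/z\le1$ at the boundary, then $v\le z$. Indeed, at an interior maximum $\lambda>1$ of $v/z$ we would have $Lv\le\lambda Lz$, and hence $(\lambda^q-\lambda)z^q\le(1-\lambda)f\le0$.

If $\zeta$ is a smooth defining function of $D_j$ and $f$ is bounded, then $C\zeta^{-2/(q-1)}$ is a supersolution for large $C$. This gives the Keller--Osserman interior bound for subsolutions.

\medskip
\noindent\textbf{A.2.} The solutions of $Lv=v^q$ in $D_j$ with boundary value $k$ increase, as $k\to\infty$, to a positive solution $U_j$ which tends to $\infty$ at $\partial D_j$. By A.1, the $U_j$ decrease to a solution $U$ which dominates every non-negative subsolution on $M$. The convergence is locally uniform. By the strong maximum principle, $U\equiv0$ or $U>0$.

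\medskip
\noindent\textbf{A.3.} Since $0$ is a subsolution and large constants are supersolutions, there is a solution $Z_j\geq0$ of $-LZ_j+Z_j^q=u_0^q$ in $D_j$ which vanishes on $\partial D_j$. The equation excludes an interior zero. By A.1 the $Z_j$ increase to the smallest positive solution $Z$ on $M$.

\medskip
\noindent\textbf{A.4.} For equation \eqref{E} in a bounded cylinder, a non-negative subsolution lies below a positive supersolution if it does so on the parabolic boundary. This follows from Kato's inequality and Gronwall's lemma. If $LV=V^q$, then $b(t+C)V$ solves the equation. Hence a solution in $D_j\times[0,T)$, continuous up to the boundary, satisfies
\begin{equation}\label{KO}
u\le b(t+C)\,U_j\qquad\text{provided that } u(\cdot,0)\le b(C)\,U_j .
\end{equation}

The Cauchy--Dirichlet problem in $D_j$, with positive continuous data which are smooth at $t=0$, has a positive solution for all time, smooth in $D_j\times[0,\infty)$. Indeed, on a finite time interval $\varepsilon U_{j+1}$ and $b(t+C)U_{j+1}$ are barriers, so the equation is uniformly parabolic. Finally, consider solutions with the same smooth initial value on a given open set. If they are locally bounded above and away from zero there, they are precompact in $C^\infty_{\rm loc}$, up to $t=0$.

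\subsection{The integrated equation}
Define
\[
P\phi=(\phi_t)_+^q-q'L\phi .
\]
If $u$ solves \eqref{E}, then
\begin{equation}\label{int}
\phi(x,t):=\int_0^tu(x,s)\,ds\qquad\text{satisfies}\qquad P\phi=u_0^q .
\end{equation}
The operator $P$ is convex, and $P(\Phi(t+C)V)=0$ whenever $V\geq 0$ and $LV=V^q$.

\begin{lemma}\label{l:comp}
Let $f\ge0$ be a function on $D_j$ and let $\psi,\phi\in C^2(D_j\times(0,T])$, $\phi>0$. Assume that

{\rm(i)} $P\phi\ge f$ and $\max(\psi_t,\phi_t)>0$ everywhere;

{\rm(ii)} $P\psi\le f$ at the points where $\psi_t>\phi_t$;

{\rm(iii)} $\limsup\psi/\phi\le1$ at the parabolic boundary.

\noindent Then $\psi\le\phi$.
\end{lemma}

\begin{proof}
Otherwise $\psi/\phi$ attains a maximum $\lambda>1$ in $D_j\times(0,T]$. At that point $\psi_t\ge\lambda\phi_t$ and $L\psi\le\lambda L\phi$. By (i), $\psi_t>0$ and $\psi_t>\phi_t$ there. Consequently
\[
\psi_t^q\le f+q'L\psi\le f+\lambda\big((\phi_t)_+^q-f\big)\le\lambda^{1-q}\psi_t^q ,
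\]
which is impossible.
\end{proof}

\subsection{Construction of flows}

\begin{lemma}\label{l:exist}
{\rm(i)} There exist $T_0,C>0$ and a solution $u$ of \eqref{E} on $[0,T_0)$ such that $\int_0^tu\,ds\le CZ$ for $t<T_0$.

{\rm(ii)} If $U>0$, there is a solution $\bar u\ge b(t)U$ of \eqref{E} on $[0,\infty)$ which dominates every flow with initial value at most $u_0$.
\end{lemma}

\begin{proof}
Take $h=g_0$, so that $u_0=1$. Choose $\chi_j\in C_c^\infty(D_j)$ with $0\le\chi_j\le1$, $\chi_1\not\equiv0$, and $\chi_j=1$ on $D_{j-1}$ for $j\geq2$.

\smallskip
\noindent\emph{Step 1: Compactness.} Let $G_j$ solve
\[
-a\Delta G_j+(1+R_h^2)^{1/2}G_j=\chi_1\ \text{ in }D_j,\qquad G_j=0\ \text{ on }\partial D_j .
\]
Then $0<G_j\le G_{j+1}\le1$ in $D_j$. There is a constant $C_0$, independent of $j$, such that
\[
-LG_j\le\chi_1\le C_0G_1^q\le C_0G_j^q
\]
(with $G_1$ extended by zero). Hence $b(1-C_0t)G_j$ is a subsolution of \eqref{E} for $t\le T_0:=1/(2C_0)$.

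Let $u_j$ be positive solutions in $D_j\times[0,\infty)$ whose initial values are smooth, at least $G_j$, and equal to $1$ on $D_{j-1}$. By \eqref{KO} they are locally bounded above. By comparison with the subsolution just found, they are locally bounded away from zero for $t\le T_0$. Thus a subsequence converges to a solution of \eqref{E} on $[0,T_0)$. If moreover $u_j\ge b(t)U>0$ for $t>0$, a subsequence converges on $[0,\infty)$.

\smallskip
\noindent\emph{Step 2: Proof of {\rm(i)}.} Put $\varepsilon_j=\min(1,\min_{\partial D_j}Z)$. Take the lateral value $\varepsilon_j$ and the initial value
\[
\chi_j+(1-\chi_j)\big(\varepsilon_j+(1-\varepsilon_j)G_j\big),
\]
which lies between $G_j$ and $1$. Then $\phi_j=\int_0^tu_j\,ds$ satisfies $P\phi_j\le1$. Let $\Psi=C_1(1+t)Z$, where $C_1^{q-1}=q'(1+T_0)$. For $t\le T_0$,
\[
P\Psi=C_1^qZ^q-q'C_1(1+t)(Z^q-1)\ge q'C_1\ge1 .
\]
Since $\phi_j\le\Psi$ on the parabolic boundary, Lemma \ref{l:comp} gives $\phi_j\le\Psi$. Now let $j\to\infty$.

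\smallskip
\noindent\emph{Step 3: Proof of {\rm(ii)}.} Choose $c_j$ with $b(c_j)U_{j+1}\ge1$ in $D_{j+1}$. Take the lateral value $b(t+c_j)U_{j+1}$ and the initial value $\chi_j+(1-\chi_j)b(c_j)U_{j+1}$. By comparison, $u_j\ge b(t)U$. If $v$ is a flow with $v(\cdot,0)\le1$, then \eqref{KO}, applied in $D_{j+1}$, shows that $v\le u_j$ on the parabolic boundary of the cylinder over $D_j$, and hence inside it. Both inequalities pass to the limit.
\end{proof}

\section{The criterion for uniqueness}

We first bound the difference of two flows from above, in a way which does not involve their initial value.

\begin{lemma}\label{l:upper}
Let $u_1,u_2$ be solutions of \eqref{E} on $[0,T]$, with the same $u_0$, and let $\phi_1,\phi_2$ be their time integrals. Then
\begin{equation}\label{upper}
\phi_1-\phi_2\le\Phi(t)\,U .
\end{equation}
If $u_2\ge b(t)U$, then $\phi_1\le\phi_2$. In particular, \eqref{E} has at most one solution which dominates $b(t)U$.
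\end{lemma}

\begin{proof}
Let $V=0$ for the first assertion and $V=U$ for the second. In both cases $u_2\ge bV$. Put
\[
\psi=\phi_1-\phi_2+\Phi(t)V,\qquad \Psi=\Phi(t+\varepsilon)U_j,\qquad\varepsilon>0 .
\]
Then $P\Psi=0$ and $\Psi_t>bV$. At a point where $\psi_t>\Psi_t$ we therefore have $u_1>u_2$. The increments of $s\mapsto s^q$ increase with $s$, so at such a point
\[
q'L\psi=u_1^q-u_2^q+(bV)^q\ge(u_1-u_2+bV)^q=\psi_t^q .
\]
The quotient $\psi/\Psi$ tends to $0$ at the parabolic boundary of $D_j\times(0,T]$. By Lemma \ref{l:comp} with $f=0$, $\psi\le\Psi$. Letting $\varepsilon\to0$ and $j\to\infty$, we obtain $\phi_1-\phi_2\le\Phi(t)(U-V)$.
\end{proof}

The next estimate is a lower bound for all positive supersolutions of \eqref{int}. It is important that they need not be increasing in time.

\begin{lemma}\label{l:lower}
Let $\phi$ be smooth on $M\times[0,T]$ and positive for $t>0$. Assume that
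\[
P\phi\ge u_0^q,\qquad \phi(\cdot,0)=0,\qquad\phi_t(\cdot,0)>0 .
\]
Then $\phi\ge\gamma\,\Phi(t)Z$, where $\gamma=\min(1,T^{-q'})$.
\end{lemma}

\begin{proof}
Put $\psi=\gamma\Phi(t)Z_j$. Then $\psi_t>0$ in $D_j\times(0,T]$ and
\[
P\psi=\gamma^qt^{q'}Z_j^q-\gamma t^{q'}(Z_j^q-u_0^q)\le u_0^q .
\]
The function $\psi$ vanishes on $\partial D_j$. As $t\to0$ we have $\psi=o(t)$ and $\phi\ge ct$, uniformly on $\bar D_j$. Lemma \ref{l:comp} gives $\psi\le\phi$, and we let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crit}]
Existence is contained in Lemma \ref{l:exist}.

\smallskip
\noindent\emph{Step 1: Condition \eqref{crit} is sufficient.} Assume that $U\le CZ$ with $C>0$. Let $u_1,u_2$ be solutions on $[0,T]$. Following \cite{MV1} and \cite{MV}, consider the extrapolations
\[
\phi^s=\phi_2-s(\phi_1-\phi_2),\qquad s\ge0 .
\]
We have $(1+s)\phi_2=\phi^s+s\phi_1$. Since $P$ is convex and $P\phi_1=P\phi_2=u_0^q$, it follows that $P\phi^s\ge u_0^q$. Also $\phi^s=0$ and $\phi^s_t=u_0$ at $t=0$.

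Suppose that $\phi^s>0$ for $t>0$, and put $\tau=\gamma/(2C)$. By Lemma \ref{l:lower} and \eqref{upper},
\[
\phi^{s+\tau}=\phi^s-\tau(\phi_1-\phi_2)\ge\Phi(t)(\gamma Z-\tau U)\ge\tfrac12\gamma\,\Phi(t)Z>0\qquad(t>0).
\]
Since $\phi^0=\phi_2>0$, induction shows that $\phi^{k\tau}>0$ for every $k\in\mathbb N$. Dividing by $k$ and letting $k\to\infty$, we get $\phi_1\le\phi_2$. By symmetry $\phi_1=\phi_2$, and so $u_1=u_2$.

\smallskip
\noindent\emph{Step 2: Condition \eqref{crit} is necessary.} We may assume that $U>0$. If the solution is unique, the two flows of Lemma \ref{l:exist} coincide on $[0,T_0)$. Hence $\Phi(T_0/2)U\le CZ$.
\end{proof}

\section{Manifolds of exponential growth}

In this section we verify \eqref{crit} by means of Proposition \ref{p:liou}, whose proof is independent of the rest of the paper.

\begin{lemma}\label{l:UZ}
Let $h$ be of exponential growth.

{\rm(i)} If $R_h$ is bounded below, then $U$ is bounded.

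{\rm(ii)} If $R_h\le-\kappa<0$ outside a compact set and $g_0=u_0^{q-1}h$ is complete, then $\inf_MZ>0$.
\end{lemma}

\begin{proof}
(i) Assume that $U>0$ and put $\xi=\log U$. Where $\xi$ is large enough,
\[
a(\Delta\xi+|\nabla\xi|^2)=e^{(q-1)\xi}+R_h\ge\tfrac13\big(1+e^{(q-1)\xi}\big).
\]
By Proposition \ref{p:liou} with $\sigma\equiv1$, $\xi$ is bounded above.

(ii) Put $\xi=-\log Z$. Choose $\xi_0$ so large that $R_h\le-\kappa$ and $Z^{q-1}\le\kappa/2$ on $\{\xi>\xi_0\}$. On this set
\[
a(\Delta\xi-|\nabla\xi|^2)=-a\frac{\Delta Z}{Z}=-R_h-Z^{q-1}+\frac{u_0^q}{Z}\ge\frac\kappa2+u_0^qe^\xi .
\]
Moreover
\[
u_0^{q-1}e^{\xi/q'}=(u_0^qe^\xi)^{1/q'}\le1+u_0^qe^\xi .
\]
Thus Proposition \ref{p:liou} applies with $A=-1$, $\sigma=u_0^{q-1}$ and $\epsilon=1/q'$. It gives $\xi\le\xi_0$.
\end{proof}

\subsection{Analysis in a conformal class of negative type}

\begin{proof}[Proof of Theorem \ref{t:main}]
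\emph{Step 1: Complete initial metrics.} If $g_0$ is complete, Lemma \ref{l:UZ} gives \eqref{crit}. Statement (b) follows from Theorem \ref{t:crit}.

\smallskip
\noindent\emph{Step 2: Instantaneously complete flows.} If $U\equiv0$, then \eqref{crit} holds for every $g_0$. Assume that $U>0$, and let $u$ be an instantaneously complete flow on $[0,T)$. Let $0<s<T$. By (b), the flow $g(s+\cdot)$ coincides with the maximal flow issuing from the complete metric $g(s)$. Therefore
\[
u(\cdot,t)\ge b(t-s)U\qquad\text{for }s\le t<T .
\]
Letting $s\to0$, we find that $u\ge b(t)U$. By Lemma \ref{l:upper}, $u=\bar u$. This proves (a).

\smallskip
\noindent\emph{Step 3: Existence.} If $R_h\le-\kappa$ everywhere, the constant $b(\kappa)$ is a subsolution of $Lv=v^q$. Then $U\ge b(\kappa)$, and $U^{q-1}h$ is a complete metric of scalar curvature $-1$.

Now let $h_*$ be any such metric in the conformal class. Then $U>0$ and $h_*\le U^{q-1}h$. By (b), the flow $(1+t)h_*$ is the maximal flow issuing from $h_*$. Hence $(1+t)h_*\ge t\,U^{q-1}h$ for all $t$, and so $h_*=U^{q-1}h$. It follows that the maximal flow issuing from $g_0$ satisfies $\bar g(t)\ge t\,h_*$. In particular it is instantaneously complete.

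\smallskip
\noindent\emph{Step 4: Curvature and asymptotics.} We use the scaling argument of \cite{BC}. For $\lambda>1$, the family $\lambda^{-1}\bar g(\lambda t)$ is a flow with initial metric $g_0/\lambda$, so it is dominated by $\bar g(t)$. Differentiating at $\lambda=1$ gives $t\,\partial_t\bar g\le\bar g$, that is, $R_{\bar g(t)}\ge-1/t$. Finally, by \eqref{KO},
\[
U\le\bar u/b(t)\le b(1+C_j/t)\,U_j\qquad\text{in }D_j,
\]
for suitable constants $C_j$. Let $t\to\infty$ and then $j\to\infty$.
\end{proof}

\Remark Step 2 uses completeness only along a sequence of times tending to $0$.

\subsection{Analysis in Lipschitz domains and near submanifolds}

\begin{proof}[Proof of Corollary \ref{c:ex}]
In case (i), exponential growth follows from Bishop's volume comparison theorem.

In the other cases let $\hat g$ be the given metric, and let $\delta$ be the $\hat g$-distance to the boundary or to the submanifold. The metric $\delta^{-2}\hat g$ is complete. In this metric $\log\delta$ is $1$-Lipschitz, so $\delta\ge ce^{-r}$ on a ball of radius $r$ about a fixed point. Such a ball has volume at most $Ce^{nr}$. Hence every smooth metric which is uniformly equivalent to $\delta^{-2}\hat g$ is of exponential growth.

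In case (ii), let $U$ be the maximal solution relative to the Euclidean metric $\hat g$. Given $x$, compare $U^{q-1}\hat g$ with the hyperbolic metrics of scalar curvature $-1$ on two sets. The first is the ball $B(x,\delta(x)/2)$. The second is the exterior of a ball which is disjoint from the closure of the domain, and whose radius and distance from $x$ are comparable to $\delta(x)$. Such a ball exists by the exterior cone condition. By A.1 and A.2,
\[
c\,\delta^{-2}\le U^{q-1}\le C\delta^{-2} .
\]
Thus $h=h_*=U^{q-1}\hat g$ is of negative type.

In cases (iii) and (iv), with $k=n-1$ in case (iii), modify $\delta$ on a compact set so that it is smooth and positive, and put $h=\delta^{-2}\hat g$. As $\delta\to0$,
\[
R_h=\delta^2R_{\hat g}+2(n-1)\,\delta\Delta_{\hat g}\delta-n(n-1)|\nabla\delta|^2_{\hat g}\ \longrightarrow\ (n-1)(n-2-2k)<0 .
\]
So $h$ is of negative type. By the theorem of Aviles and McOwen \cite{AM}, in both cases the conformal class contains a complete metric of constant negative scalar curvature.
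\end{proof}

\subsection{Scalar curvature bounded below}

\begin{proof}[Proof of Theorem \ref{t:ric}]
Take $h=g_0$, so that $u_0=1$, and let $R_h\ge-K$ with $K\geq0$. By Lemma \ref{l:UZ}, $U\le C$. Put $\theta=KC+1$ and $\xi=U-\theta Z$. Since $\theta\ge1$, on the set $\{\xi>0\}$ we have
\[
a\Delta\xi=R_h\xi+U^q-\theta Z^q+\theta\ge-KC+U^q-(\theta Z)^q+\theta\ge1 .
\]
As $\xi\le C$, it follows that $\Delta\xi\ge c(1+e^\xi)$ on this set. Proposition \ref{p:liou} with $\sigma\equiv1$ gives $\xi\le0$. This is \eqref{crit}.
\end{proof}

\section{A complete metric with two complete flows}

We use a Cantor set of dimension $(n-2)/2$. The example relies on the fact that completeness and removability of singularities are governed by different capacities, a distinction due to Labutin \cite{La}. For the related non-uniqueness of fast diffusion on stochastically incomplete manifolds, see \cite{GIM}.

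\begin{proof}[Proof of Theorem \ref{t:non}]
The background $h$ is Euclidean, so that $L=a\Delta$.

\smallskip
\noindent\emph{Step 1: The set.} Put $m_k=(k2^k)^{-(n-2)/2}$ for $k\geq1$. Then $1<m_k/m_{k+1}\le2^{n-2}$. We construct sets $F_k$, each consisting of $N_k$ closed dyadic cubes of side $2^{-k}$, starting with $N_1=1$. If $N_km_{k+1}<m_1$, we keep all $2^n$ children of each cube of $F_k$. Otherwise we keep one child of each. By induction,
\[
m_1\le N_km_k\le2^nm_1 .
\]
Let $F=\bigcap F_k$, and let $\mu$ be a weak limit of the normalized Lebesgue measures on the sets $F_k$. Each cube of $F_k$ has $\mu$-measure at least $1/N_k$, and a ball of radius $2^{-k}$ meets a bounded number of these cubes. Hence
\begin{equation}\label{mu}
\mu\big(\bar B(y,\sqrt n\,2^{-k})\big)\ge c\,m_k\quad(y\in F),\qquad
\mu\big(B(x,2^{-k})\big)\le C\,m_k\quad(x\in\R^n).
\end{equation}
Since $N_k2^{-k(n-1)}\to0$, the set $F$ has zero $(n-1)$-dimensional Hausdorff measure. Thus $M=\R^n\setminus F$ is connected.

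\smallskip
\noindent\emph{Step 2: The metric.} Put
\[
v(x)=\int|x-y|^{2-n}\,d\mu(y),\qquad u_0=1+v,\qquad g_0=u_0^{q-1}h .
\]
The function $u_0$ is harmonic in $M$. So $g_0$ is scalar-flat, and $g(t)\equiv g_0$ is a flow.

A divergent curve of finite $g_0$-length would have finite Euclidean length, and would converge to a point $y\in F$. By \eqref{mu},
\[
u_0(x)^{2/(n-2)}\ge c\,2^k/k\qquad\text{if }|x-y|\le2^{-k}.
\]
Crossing the shell $2^{-k-1}\le|x-y|\le2^{-k}$ therefore requires $g_0$-length at least $c/k$. As $\sum1/k=\infty$, the metric $g_0$ is complete.

\smallskip
\noindent\emph{Step 3: $v\in L^q(\R^n)$.} If $\dist(x,F)\ge2^{-k-1}$, then by \eqref{mu}
\[
v(x)\le C\sum_{i=1}^k2^{i(n-2)}m_i\le C(2^k/k)^{(n-2)/2}.
\]
The set $\{\dist(\cdot,F)\le2^{-k}\}$ has volume at most $CN_k2^{-kn}$. Hence the integral of $v^q$ over $\{2^{-k-1}\le\dist(\cdot,F)\le2^{-k}\}$ is at most
\[
C\,(2^k/k)^{(n+2)/2}\,(k2^k)^{(n-2)/2}\,2^{-kn}=Ck^{-2}.
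\]
This is summable, and $v^q=O(|x|^{-n-2})$ at infinity.

\smallskip
\noindent\emph{Step 4: The second flow.} Fix $x_0\in D_1$. Let $V_j$ solve $a\Delta V_j=V_j^q$ in $D_j$, with $V_j=\varepsilon v$ on $\partial D_j$. Then $0\le V_j\le\varepsilon v$. By Green's formula,
\[
V_j(x_0)\ge\varepsilon v(x_0)-C\varepsilon^q\int_{\R^n}|x_0-y|^{2-n}v(y)^q\,dy .
\]
The integral is finite by Step 3, so the right side is positive for small $\varepsilon$. It does not depend on $j$. Since $V_j\le U_j$, we conclude that $U>0$.

By Theorem \ref{t:crit}, the maximal flow $\bar g$ exists for all time and dominates the static flow. Hence $\bar g(t)$ is complete for every $t\ge0$. It is not static, because $\bar g(t)\ge t\,U^{q-1}h$.
\end{proof}

\Remark The example shows that the growth condition cannot be omitted from Theorem \ref{t:ric}. Its conformal class also contains a complete metric of bounded curvature, namely $(1+\tilde\delta^{-2})h$, where $\tilde\delta$ is the regularized distance to $F$. Thus the sign condition on $R_h$ cannot be omitted from Theorem \ref{t:main}. We do not know a characterization of the conformal classes in which Theorem \ref{t:main}(a) holds for every initial metric.

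\section{A Liouville-type estimate}

The case $\sigma\equiv1$ of the following result belongs to the theory of maximum principles under volume growth conditions, see \cite{PRS}. In the other case nothing is assumed about the volume or curvature of $\sigma h$. The use of a high power of a cut-off function together with H\"older's inequality is taken from \cite{BP}. All gradients and integrals refer to $h$.

\begin{proposition}\label{p:liou}
Let $h$ be of exponential growth, and let $\sigma>0$ be a smooth function such that $\sigma h$ is complete. Let $\xi\in C^2(M)$, $\xi_0,A\in\R$ and $c,\epsilon>0$. Suppose that
\begin{equation}\label{ineq}
\Delta\xi+A|\nabla\xi|^2\ge c\big(1+\sigma e^{\epsilon\xi}\big)\qquad\text{in }\Omega:=\{\xi>\xi_0\}.
\end{equation}
If $A<0$, or if $\sigma\equiv1$, then $\Omega$ is empty.
\end{proposition}

\begin{proof}
Let $r$ and $d$ be the distances from a fixed point in the metrics $h$ and $\sigma h$ respectively. Both functions are proper, and $|\nabla r|\le1$, $|\nabla d|^2\le\sigma$ almost everywhere. Fix $\Lambda>0$ such that $E:=e^{-\Lambda r}$ is integrable.

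\smallskip
\noindent\emph{Step 1.} We claim that, for $\beta>A$ and every compactly supported Lipschitz function $\psi$,
\begin{equation}\label{hardy}
c(\beta-A)\int_\Omega\big(1+\sigma e^{\epsilon\xi}\big)e^{\beta\xi}\psi^2\le\int_\Omega e^{\beta\xi}|\nabla\psi|^2 .
\end{equation}
Let $\chi$ be smooth, non-decreasing and zero on $(-\infty,\xi_0]$. Put $H(s)=\chi(s)e^{\beta s}$, so that $H'\ge\beta H\geq 0$ if $\beta\geq0$, and $H'\geq\beta H$ in all cases. Integrating by parts,
\begin{align*}
\int\psi^2H(\xi)\big(\Delta\xi+A|\nabla\xi|^2\big)
&\le\int H(\xi)\big(2|\psi||\nabla\psi||\nabla\xi|-(\beta-A)\psi^2|\nabla\xi|^2\big)\\
&\le\frac1{\beta-A}\int H(\xi)|\nabla\psi|^2 .
\end{align*}
Now use \eqref{ineq}, and let $\chi$ increase to the indicator function of $(\xi_0,\infty)$.

\smallskip
\noindent\emph{Step 2.} We claim that
\[
J:=\int_\Omega\sigma E<\infty .
\]
This is clear if $\sigma\equiv1$. If $A<0$, apply \eqref{hardy} with $\beta=0$ and $\psi=E^{1/2}(1-r/S)_+$, where $S\ge1$. Then $|\nabla\psi|^2\le(1+\Lambda/2)^2E$, and the claim follows on letting $S\to\infty$.

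\smallskip
\noindent\emph{Step 3.} Choose $\beta>0$ so large that $c(\beta-A)\ge\max(1,\Lambda^2/2)$. Put
\[
p=\frac{\beta+\epsilon}{\epsilon},\qquad\eta=(1-d/S)_+,\qquad\psi=E^{1/2}\eta^p .
\]
The support of $\psi$ is compact because $\sigma h$ is complete. We have
\[
|\nabla\psi|^2\le\tfrac12\Lambda^2\psi^2+2p^2S^{-2}\sigma E\,\eta^{2p-2}.
\]
When this is inserted in \eqref{hardy}, the first term is absorbed by the left side. What remains is
\[
I(S):=\int_\Omega\sigma E\,e^{(\beta+\epsilon)\xi}\eta^{2p}\le2p^2S^{-2}\int_\Omega\sigma E\,e^{\beta\xi}\eta^{2p-2}.
\]
By the choice of $p$,
\[
e^{\beta\xi}\eta^{2p-2}=\big(e^{(\beta+\epsilon)\xi}\eta^{2p}\big)^{1-1/p}.
\]
H\"older's inequality for the measure $\sigma E\,dv_h$ gives $I(S)\le2p^2S^{-2}I(S)^{1-1/p}J^{1/p}$. Since $I(S)$ is finite,
\[
I(S)\le(2p^2S^{-2})^pJ .
\]
Let $S\to\infty$. By monotone convergence, $\int_\Omega\sigma E\,e^{(\beta+\epsilon)\xi}=0$. As $\Omega$ is open, it is empty.
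\end{proof}

\end{document}
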